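\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Reduced branching random walks with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The branching random walk killed on the negative half-line is a basic model of a population under selection. We study the critical case, conditioned on survival for $n$ generations, when the spine is attracted to a stable law of index $\beta\in(0,2]$. We prove a Yaglom theorem for the size and the spatial profile of the population, known before for branching Brownian motion. Our main result shows that the reduced process converges to the tree found by Lager\aa s and Sagitov for single type processes with very heavy tails, with the stable index in the place of Zubkov's parameter. We also show that the genealogy of a finite sample converges, on a shorter time scale, to a Bolthausen--Sznitman coalescent with an explicit random clock.
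\end{abstract}

\section{Introduction}

In a branching random walk with absorption, a particle at $x\ge0$ lives for one unit of time and is then replaced by daughters at $x+\chi_1,x+\chi_2,\dots$. The displacements $(\chi_i)$ form an independent copy of a fixed point process, which may be empty or infinite. Daughters born in $(-\infty,0)$ are removed. We start from one particle at a fixed point $x_0\ge0$ and assume that
\begin{equation}\label{crit}
\Ex[W]=1,\qquad\text{where } W=\sum_i e^{\chi_i}.
\end{equation}
The formula $\Ex[F(\xi,\eta)]=\Ex[\sum_i e^{\chi_i}F(\chi_i,\ln^+W)]$ then defines a random vector with $\eta\ge\max(\xi,0)$. Let $(\xi_k,\eta_k)$ be independent copies of it. The walk $S_m=\xi_1+\dots+\xi_m$ is called the spine, and $\eta_k$ is the logarithmic weight of the $k$-th litter along it.

We use two regularity conditions. The first says that the spine has no drift on its natural scale, which makes the process critical. There is a non-decreasing function $b$ with positive integer values, regularly varying with index $\beta\in(0,2]$, such that as $L\to\infty$
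\begin{equation}\label{A}
S_{b(L)}/L\overset{d}{\to}X_1,\qquad \rho=\Prob(X_1>0)\in(0,1).
\end{equation}
Thus $X_1$ is strictly $\beta$-stable. The second says that large litters do not outweigh the motion:
\begin{equation}\label{B}
b(L)\,\Prob\big((\xi,\eta)/L\in\cdot\,,\ \eta>L\big)\ \text{ converges weakly to a finite measure,}
\end{equation}
which may be zero. We also exclude periodicity. Either $\xi$ is non-lattice, and the state space is $\St=[0,\infty)$, or $\xi$ takes values in $d\mathbb Z$ but in no coarser arithmetic progression, and $\St=d\mathbb Z_+$. We take $x_0\in\St$. These assumptions are in force throughout.

The classical case is $\Ex[\xi]=0$, $\Ex[\xi^2]=\sigma^2\in(0,\infty)$. Here $\beta=2$, $b(L)\sim L^2$, and \eqref{B} only asks that
\begin{equation}\label{a}
L^2\,\Ex[W;\ln W>L]\to a_0\in[0,\infty).
\end{equation}
Every $\beta\in(0,2]$ occurs. Indeed, given a law of $\xi$ satisfying \eqref{A}, let $(\chi_i)$ be a Poisson process with intensity $e^{-x}\Prob(\xi\in dx)$. Then $\eta-\xi^+$ has an exponential tail, so \eqref{B} holds. For the same reason \eqref{B} follows from \eqref{A} for binary splitting with independent, identically distributed displacements.

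Let $Z(n)$ be the size of generation $n$, let $N(n,y)$ be the number of its particles in $[y,\infty)$, and let $R(n)$ be its rightmost position. Put $\zeta=\min\{n:Z(n)=0\}$ and
\[
Q(n)=\Prob(Z(n)>0)=e^{-q(n)},\qquad h(n)=\frac{(1+\beta)n}{q(n)},\qquad c(n)=q(h(n)).
\]
Non-integer numbers of generations are always rounded down.

The problem of describing the population conditioned on survival goes back to Kesten \cite{Ke}, who obtained bounds for branching Brownian motion. For that process the survival probability was determined up to constants in \cite{BBS2}, and Maillard and Schweinsberg \cite{MS1} proved its exact asymptotics and a Yaglom theorem. For branching random walks, A\"\i d\'ekon and Jaffuel \cite{AJ} found the first order of $q(n)$ under stronger moment assumptions. Related first order results are in \cite{Ma1} for $a_0=0$, and in \cite{LZ,Ma2} for stable spines. We know of no earlier conditional limit theorem for these critical walks.

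\begin{theorem}\label{th1}
With the constant $\lambda\in(0,\infty)$ defined in Lemma \ref{lPF},
\begin{equation}\label{q}
q(n)\,b(q(n))\sim(1+\beta)\lambda n,\quad n\to\infty.
\end{equation}
Hence $q$, $h$, $c$ vary regularly with indices $\frac1{1+\beta}$, $\frac\beta{1+\beta}$, $\frac\beta{(1+\beta)^2}$. Conditionally on $Z(n)>0$,
\begin{equation}\label{V}
V_n=\Big(\frac{\zeta-n}{h(n)}\Big)^{1/(1+\beta)}\overset{d}{\to}V,\qquad \Prob(V>y)=e^{-y^{1+\beta}},\quad y\ge0,
\end{equation}
and for every $z\ge0$, in probability,
\begin{equation}\label{shape}
\frac{R(n)}{c(n)}-V_n\to0,\qquad \frac{\ln^+N(n,zc(n))}{c(n)}-(V_n-z)^+\to0.
\end{equation}
In particular, for all $y\ge0$,
\begin{equation}\label{yag}
\Prob\big(Z(n)\le e^{yc(n)}\,|\,Z(n)>0\big)\to1-e^{-y^{1+\beta}}.
\end{equation}
\end{theorem}

Relation \eqref{yag} has appeared before in a model without space. If all displacements vanish, then $W$ is the offspring number, and Zubkov's condition \cite{Zu} says that $\Prob(\eta>L)$ varies regularly with index $-\beta$. Under this condition Lager\aa s and Sagitov \cite{LS} proved \eqref{yag}, in continuous time, with the same index for $c$; see also \cite{NW}. They went on to find the limit of the genealogical tree. Their offspring laws have no finite moment of order above one. We show that selection produces the same limits, even from binary splitting. Maillard and Schweinsberg \cite{MS2} pointed out that branching Brownian motion with absorption resembles a single type process with $1$-stable reproduction. Our results make this correspondence exact and identify the parameter $\beta$.

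Section \ref{s2} presents the results on genealogy: Theorem \ref{th2}, our main result, for the reduced process, and Theorem \ref{th3} for a finite sample. Section \ref{s3} analyzes the recursion for the survival probability. Its key step is Lemma \ref{lcomp}, which shows that a time lag between two solutions, once established, is preserved for ever. The three theorems are proved in Section \ref{s4}.

\section{Limit theorems for the reduced process}\label{s2}

For $m\le n$, let $Z(m,n)$ count the particles of generation $m$ that have descendants in generation $n$. These particles form the reduced tree. On $\{Z(n)>0\}$, the time to the most recent common ancestor is $\tau(n)=n-\max\{m:Z(m,n)=1\}$.

For critical single type processes with finite variance, the reduced process converges to a time changed Yule process \cite{FSS}. Offspring laws attracted to a stable law of index in $(1,2)$ are treated in \cite{Ya}. In both cases $\tau(n)/n$ is asymptotically uniform. The limit in \cite{LS} is built from the Markov branching process $Z_0$ in which a particle splits at rate one, into $j\ge2$ particles with probability $1/(j(j-1))$. Define a law $p_\gamma$ on the positive integers by
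\[
\sum_{j\ge1}p_\gamma(j)s^j=1-(1-s)^\gamma,\qquad p_\gamma(j)=\frac{\gamma}{j!}\prod_{i=1}^{j-1}(i-\gamma),\qquad 0<\gamma\le1.
\]
Then $Z_0(t)$, started from one particle, has law $p_{e^{-t}}$. Put
\[
\mathcal Z_\beta(t)=Z_0\Big(-\frac\beta{1+\beta}\ln(1-t)\Big),\quad 0\le t<1.
\]
For a particle of $\mathcal Z_\beta$ alive at time $s$, the number of descendants at time $t>s$ has law $p_\gamma$ with $\gamma=((1-t)/(1-s))^{\beta/(1+\beta)}$.

By a tree \emph{observed} at finitely many times we mean the finite unordered rooted tree that records the particles alive at those times and their ancestral relations.

\begin{theorem}\label{th2}
Let $0<t_1<\dots<t_l<1$. Conditionally on $Z(n)>0$, the reduced tree observed at generations $t_1n,\dots,t_ln$ converges in law to the family tree of $\mathcal Z_\beta$ observed at $t_1,\dots,t_l$. Consequently
\[
\big(Z(tn,n)\,|\,Z(n)>0\big)\overset{d}{\to}\mathcal Z_\beta(t),\quad 0\le t<1,
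\]
in the Skorohod $M_1$ topology on compact intervals, and
\[
\Prob\big(\tau(n)\le tn\,|\,Z(n)>0\big)\to t^{\beta/(1+\beta)},\quad 0\le t\le1.
\]
\end{theorem}

So in the classical case $\tau(n)/n$ has the limit distribution function $t^{2/3}$, whatever the values of $\sigma$ and $a_0$.

A finite sample sees only the end of this tree. Choose $k$ particles uniformly without replacement from generation $n$. By \eqref{yag} this is possible with conditional probability tending to one. Let $\Pi_n(r)$ be the partition of $\{1,\dots,k\}$ according to the ancestors in generation $n-rh(n)$.

The Bolthausen--Sznitman coalescent $\Pi$ on $\{1,\dots,k\}$ is the Markov chain that starts from singletons and has the following transitions \cite{BS,Pi}. In time $-\ln\alpha$, given $j$ blocks merge into $j'$ prescribed groups of sizes $d_1,\dots,d_{j'}$ with probability
\begin{equation}\label{BS}
\frac{(j'-1)!}{\alpha\,(j-1)!}\prod_{i=1}^{j'}d_i!\,p_\alpha(d_i).
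\end{equation}

\begin{theorem}\label{th3}
Conditionally on $Z(n)>0$, in the sense of finite dimensional distributions,
\[
\big(V_n,(\Pi_n(r))_{r\ge0}\big)\overset{d}{\to}\Big(V,\Big(\Pi\Big(\frac\beta{1+\beta}\ln\big(1+rV^{-1-\beta}\big)\Big)\Big)_{r\ge0}\Big),
\]
where $\Pi$ and $V$ are independent.
\end{theorem}

\textbf{Remarks.} Brunet, Derrida, Mueller and Munier \cite{BDMM} predicted the Bolthausen--Sznitman genealogy for populations under selection. It was established in \cite{BBS1} for nearly critical branching Brownian motion started from many particles. For the critical Brownian process conditioned on survival, \cite{MS1} shows that a weighted population size converges to a conditioned Neveu process. The prolific individuals of that limit \cite{BFM} suggest Theorem \ref{th2} for $\beta=2$. As far as we know, Theorems \ref{th2} and \ref{th3} are new for every reproduction law.

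The topology $M_1$ cannot be replaced by $J_1$. Under binary splitting the first jump of $Z(\cdot,n)$ has size one, while that of $\mathcal Z_\beta$ is unbounded.

In the classical case $\lambda$ is the principal Dirichlet eigenvalue of the operator $-\frac12\sigma^2f''+a_0(1-z)^{-2}f$ on $(0,1)$. Hence $\lambda=\sigma^2j_\nu^2/2$, where $j_\nu$ is the first positive zero of the Bessel function of order $\nu=(\frac14+2a_0/\sigma^2)^{1/2}$. For $a_0=0$, relation \eqref{q} becomes the familiar $q(n)\sim(3\pi^2\sigma^2n/2)^{1/3}$. Mallein \cite{Ma1} showed that $a_0=0$ is necessary and sufficient for the same constant to govern the consistent maximal displacement. We do not treat moving particles whose litters dominate the motion, as when $a_0=\infty$.

\section{Preliminary results}\label{s3}

We write $\|\cdot\|$ for the supremum norm, and $f_L(x)=f(x/L)$ for a function rescaled by a length $L$. Error terms in relations between functions on $\St$ are uniform on $\St$. Let $C_0$ be the space of continuous functions on $[0,\infty)$ that vanish outside $(0,1)$.

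Following the truncation in \cite{Ma1}, we kill the spine when it is negative or has too heavy a litter. Put
\[
I_m=\min_{0\le k\le m}S_k,\qquad H_m=\max_{1\le k\le m}(S_{k-1}+\eta_k)\ge\max_{0\le k\le m}S_k .
\]
For $A\le\infty$ let $P_Af(x)=\Ex[f(x+\xi);\,x+\xi\ge0,\ x+\eta\le A]$, so that
\[
P_A^mf(x)=\Ex[f(x+S_m);\,x+I_m\ge0,\ x+H_m\le A].
\]

We use two classical facts. Let $(X_t)$ be the stable process determined by $X_1$. The density $\psi_t$ of $X_t$ is bounded and uniformly continuous. The local limit theorem \cite[Thms 8.4.1, 8.4.2]{BGT} says that if $m/b(L)\to t>0$, then
\begin{equation}\label{llt}
L\,\Prob(y\le S_m<y+d)=d\,\psi_t(y/L)+o(1)\quad\text{uniformly in }y.
\end{equation}
Here $d>0$ is arbitrary in the non-lattice case. Next let $\pi_m(x)=\Prob(x+I_m\ge0)$. By \cite[Lemma 2.1]{AGKV} and the linear bound for renewal functions,
\begin{equation}\label{pers}
\pi_m(x)\text{ varies regularly in $m$ with index }\rho-1,\qquad \pi_m(x)\le C(1+x)\pi_m(0).
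\end{equation}

\begin{lemma}\label{linv}
There is a sub-Markov semigroup $(K_t)$ on $(0,1)$ with the following properties. Let $L\to\infty$, $A/L\to1$ and $m/b(L)\to t>0$. For bounded continuous $f$ on $[0,\infty)$ we have $K_tf\in C_0$ and
\begin{equation}\label{conv}
P_A^mf_L=(K_tf)_L+o(1).
\end{equation}
Moreover,
\begin{equation}\label{om}
\limsup\,\sup_y\Prob(y\le H_m\le y+\delta L)\le\omega_t(\delta),\qquad \lim_{\delta\to0}\omega_t(\delta)=0.
\end{equation}
\end{lemma}
\begin{proof}
Replace $L$ by $\delta L$ in \eqref{B}, and use \eqref{A} for the first marginal. This shows that $b(L)\Prob((\xi,\eta)/L\in\cdot)$ converges weakly outside every ball around the origin, to a measure homogeneous of degree $-\beta$. Also $\Prob(\eta>L)=O(1/b(L))$, so Karamata's theorem gives
\[
\limsup\, b(L)\,\Ex[(\eta/L)^3;\eta\le\delta L]=O(\delta^{3-\beta}).
\]
Consider the planar walk with steps $(\xi_k/L,(\eta_k/L)^3)$, making $b(L)$ steps per unit of time. By the convergence criterion for triangular arrays and Skorohod's theorem \cite[Chs 15, 16]{Ka}, it converges in $J_1$ to a L\'evy process $(X,U)$, where $U$ is a subordinator. By continuous mapping, $(S_m,I_m,H_m)/L$ converges in law to $(X_t,\bar I_t,\bar H_t)$, where
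\[
\bar I_t=\inf_{s\le t}X_s,\qquad \bar H_t=\sup_{0<s\le t}\big(X_{s-}+(U_s-U_{s-})^{1/3}\big).
\]
Define $K_tf(z)=\Ex[f(z+X_t);\,z+\bar I_t>0,\ z+\bar H_t<1]$.

Since $0<\rho<1$, scaling and the zero-one law give $\bar I_s<0<\bar H_s$ a.s.\ for $s>0$. For $s<t$ we have $\bar H_t=\max(\bar H_s,X_s+\bar H')$ with $\bar H'$ independent of $X_s$, and $X_s$ has a density. So for $y>0$ we get $\Prob(\bar H_t=y)\le\Prob(\bar H_s\ge y)$, which tends to zero as $s\to0$. Thus $\bar H_t$ has no atoms, and the same argument applies to $\bar I_t$. This gives \eqref{om} and $K_tf\in C_0$. It also gives $P_A^mf_L(x)\to K_tf(z)$ whenever $x/L\to z$, which implies \eqref{conv}.
\end{proof}

\begin{lemma}\label{lPF}
If $f\in C_0$ is non-negative and non-zero, then $K_tf>0$ on $(0,1)$ for all $t>0$. There are $\lambda,\lambda'>0$, a function $\phi\in C_0$ positive on $(0,1)$ with $\|\phi\|=1$, and a finite measure $\ell$ with a positive density on $(0,1)$, such that $K_t\phi=e^{-\lambda t}\phi$ and
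\begin{equation}\label{PF}
\|e^{\lambda t}K_tf-\ell(f)\phi\|\le Ce^{-\lambda't}\|f\|,\quad f\in C_0,\ t\ge0.
\end{equation}
\end{lemma}
\begin{proof}
A L\'evy process stays in $(-\delta,\delta)$ during $[0,t]$ with positive probability if it has unbounded variation, or arbitrarily small jumps of both signs \cite[Prop.\ 1.1]{AD}. The process $X$ has one of these properties. It keeps the property if we add a drift and delete the jumps at the locally finite set of times when $U$ jumps by more than $\delta^3$. With positive probability, independently of the modified process, there is no such time in $[0,t]$. Hence $z+X$ can follow the segment from $z\in(0,1)$ to any $y\in(0,1)$ arbitrarily closely without being killed. This proves the first assertion.

The operator $K_t$ has a kernel bounded by $\|\psi_t\|$. So it is compact on $L^2(0,1)$ and bounded from $L^2$ to the supremum norm. For bounded $g$, the difference between $K_sg(z)$ and the continuous function $\Ex[g(z+X_s)]$ is at most $\|g\|(1-K_s1(z))$. As $s\to0$, we have $K_s1\to1$ locally uniformly on $(0,1)$. Taking $g=K_{t-s}f$, we see that $K_tf$ is continuous on $(0,1)$ for $f\in L^2$. As $|K_tf|\le CK_{t/2}1$, it lies in $C_0$.

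If $E\subset(0,1)$ has positive measure, the same comparison shows that $K_s\mathbf 1_E\ne0$ for small $s$. Hence $K_1\mathbf 1_E>0$ on $(0,1)$, and the kernel of $K_1$ is a.e.\ positive. By Jentzsch's theorem \cite[Thm V.6.6]{Sc}, the spectral radius of $K_1$ is a positive simple eigenvalue with positive left and right eigenfunctions, and the rest of the spectrum lies in a smaller disc. These eigenfunctions define $\ell$ and $\phi$. Since $K_t$ commutes with $K_1$, we get $K_t\phi=e^{-\lambda t}\phi$, and \eqref{PF} in $L^2$. One more application of $K_1$ gives \eqref{PF} in the supremum norm. Finally $\lambda>0$, because $\|K_t1\|\le\|\psi_t\|\to0$.
\end{proof}

At a fixed point $x$ the main term in \eqref{conv} tends to zero, so we need a finer estimate there.

\begin{lemma}\label{lfix}
Fix $x\in\St$. If $m/b(L)\to t>0$ and $A\le A'$ satisfy $A\sim A'\sim L$, then
\[
P_{A'}^m1(x)-P_A^m1(x)=o(\pi_m(x)),\qquad \liminf\frac{P_A^m\phi_L(x)}{\pi_m(x)}>0.
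\]
\end{lemma}
\begin{proof}
Write $\pi_m=\pi_m(x)$ and $k=\lfloor\epsilon m\rfloor$. We first show that
\begin{equation}\label{early}
\lim_{\epsilon\to0}\limsup_{L\to\infty}\ \pi_m^{-1}\,\Prob(x+I_k\ge0,\ x+H_k>L/2)=0.
\end{equation}
By \eqref{pers}, the paths with $\eta_i>L/8$ for some $i\le k$ contribute at most
\[
\Prob(\eta>L/8)\sum_{i<k}\pi_i=O(\epsilon^\rho)\pi_m.
\]
Let $\sigma$ be the first time when $x+S_\sigma>L/8$. On the remaining paths we have $\sigma<k$ and $x+S_\sigma\le L/4$, and the walk restarted at $\sigma$ has $H_k>L/4$. The strong Markov property gives
\[
\Prob(\sigma<\infty,\ x+I_\sigma\ge0)\,\Prob(I_m\ge-L/8)\le\pi_m,
\]
and the second factor is bounded away from zero. So these paths contribute at most $C\pi_m\Prob(H_k>L/4)$. This proves \eqref{early}.

By the Markov property at time $k$, \eqref{pers} and \eqref{om},
\begin{multline*}
\Prob(x+I_m\ge0,\ x+H_k\le L/2,\ A<x+H_m\le A')\\
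\le\pi_k\sup_y\Prob(A<y+H_{m-k}\le A')=o(\pi_m).
\end{multline*}
With \eqref{early} this gives the first assertion.

For the second, fix $\epsilon\in(0,1)$ such that the upper limit in \eqref{early} is below $1/4$. By the Markov property at time $k/2$, \eqref{llt} and \eqref{pers}, there is $\delta>0$ with $\Prob(x+I_k\ge0,\ x+S_k<\delta L)\le\pi_m/4$ for large $L$. Hence
\[
P_A^k\mathbf 1_{[\delta L,L/2]}(x)\ge\pi_k-\pi_m/2\ge\pi_m/2.
\]
By \eqref{conv}, $P_A^{m-k}\phi_L$ is bounded away from zero on $[\delta L,L/2]$.
\end{proof}

We now turn to the branching process. For $f:\St\to[0,1]$, extended by zero to negative arguments, put
\[
\Phi f(x)=1-\Ex\prod_i\big(1-f(x+\chi_i)\big),\quad x\in\St.
\]
Suppose that each particle of generation $n$ is marked independently, a particle at $y$ with probability $f(y)$. Then $\Phi^nf(x)$ is the probability that an initial particle at $x$ has a marked descendant. The map $\Phi$ preserves order and takes non-decreasing functions to non-decreasing functions. The survival probability $u_n=\Phi^n1$ is non-increasing in $n$, and $Q(n)=u_n(x_0)$.

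Let $\cV$ be the set of measurable functions with $0\le v(x)\le e^{-x}$. Define $\Psi$ on $\cV$ by $\Psi v(x)=e^{-x}\Phi f(x)$, where $f(x)=e^xv(x)$.

\begin{lemma}\label{llin}
Let $v,w\in\cV$ have norms at most $e^{-B}$. Let $A\le B$ and $A\le A'\le\infty$. For every $m$ there is a positive kernel $J$ such that
\[
(1-me^{A-B})P_A^m\le J\le P_{A'}^m,\qquad \|\Psi^mv-\Psi^mw-J(v-w)\|\le me^{-A'}.
\]
\end{lemma}
\begin{proof}
Put $f_i=e^{x+\chi_i}v(x+\chi_i)$ and $g_i=e^{x+\chi_i}w(x+\chi_i)$. Only finitely many of them are non-zero, since $W<\infty$. We have
\[
\prod_i(1-g_i)-\prod_i(1-f_i)=\sum_i(f_i-g_i)\kappa_i,\qquad \kappa_i=\prod_{j<i}(1-f_j)\prod_{j>i}(1-g_j).
\]
Here $0\le\kappa_i\le1$ and $\kappa_i\ge1-e^{x-B}W$. For $m=1$ take
\[
JF(x)=\Ex\Big[\sum_ie^{\chi_i}F(x+\chi_i)\kappa_i\mathbf 1_{\{x+\chi_i\ge0\}};\ x+\ln^+W\le A'\Big].
\]
The bounds on $J$ follow from the definition of $(\xi,\eta)$. The remainder is at most $e^{-x}\Prob(x+\ln^+W>A')\le e^{-A'}$, by \eqref{crit} and Markov's inequality. The case $w=0$, $A'=\infty$ gives $\Psi v\le P_\infty v$, so $\Psi$ does not increase norms. We may therefore iterate.
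\end{proof}

Suppose that $\ln\mu\sim-L$, $\|w\|=O(\mu)$ and $m/b(L)\to t>0$. Compare $w$ with zero in Lemma \ref{llin}, taking $A=\min(L,-\ln\mu)-\sqrt L$ and $A'=\max(L,-\ln\mu)+\sqrt L$. The kernel $P_L^m$ obeys the same bounds as $J$. So \eqref{om} and Lemma \ref{lfix} give
\begin{equation}\label{lin}
\Psi^mw=P_L^mw+o(\mu),\qquad \Psi^mw(x_0)=P_L^mw(x_0)+o\big(\mu\,\pi_m(x_0)\big).
\end{equation}

\begin{lemma}\label{lcpt}
Let $L\to\infty$ along a sequence and $\ln\mu\sim-L$. Let $w\in\cV$ depend on $L$, with $\|w\|=O(\mu)$ and $e^xw(x)$ non-decreasing. Then there are a subsequence and non-negative $f_t\in C_0$, $t>0$, such that $f_{t+s}=K_sf_t$ and
\[
\mu^{-1}\Psi^mw(x)=f_t(x/L)+o(1)\quad\text{whenever }m/b(L)\to t.
\]
\end{lemma}
\begin{proof}
Fix $t$. By \eqref{lin} and \eqref{conv}, $\mu^{-1}\Psi^mw\le C(K_t1)_L+o(1)$. For small $\delta$ this is small outside $[\delta L,(1-\delta)L]$.

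Let $x$ lie inside this interval. Take $s\in(0,t)$, $k=\lfloor sb(L)\rfloor$ and $g=\mu^{-1}\Psi^{m-k}w$. By \eqref{lin}, $\mu^{-1}\Psi^mw(x)$ differs from $\Ex[g(x+S_k)]$ by at most
\[
C\,\Prob(\bar I_s\le-\delta\text{ or }\bar H_s\ge\delta)+o(1),
\]
which is small for small $s$. The function $g$ is bounded, and it is $o(1)$ beyond $2L$. By monotonicity it lies between $e^{-d}g(jd)$ and $e^dg(jd+d)$ on $[jd,jd+d]$. Therefore \eqref{llt} gives
\[
\Ex[g(x+S_k)]=\frac dL\sum_{0\le j\le2L/d}g(jd)\,\psi_s\Big(\frac{jd-x}L\Big)+O(d)+o(1).
\]
The term $O(d)$ is absent in the lattice case and arbitrarily small otherwise. As a function of $x/L$, the sum has a modulus of continuity depending only on $s$.

So, up to arbitrarily small errors, the functions $\mu^{-1}\Psi^mw$ of $x/L$ are equicontinuous. The Arzel\`a--Ascoli theorem gives a subsequence with limits $f_t\in C_0$ for all rational $t$. Relations \eqref{lin} and \eqref{conv} extend the convergence to all $t$ and give $f_{t+s}=K_sf_t$.
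\end{proof}

Put $v_n(x)=e^{-x}u_n(x)$, so that $v_n=\Psi^nv_0$, and define
\[
M_n=\|v_n\|=e^{-L_n},\qquad b_n=b(L_n),\qquad h_n=b_n/\lambda,\qquad \varphi_n(x)=\phi(x/L_n).
\]
We have $M_n>0$ because $\Prob(\xi>0)>0$. Since $v_n(x)\le\min(\pi_n(x),e^{-x})$, the sequence $L_n$ increases to infinity.

\begin{lemma}\label{lprof}
We have $L_nb_n\sim(1+\beta)\lambda n$ and $q(n)\sim L_n$, and hence $h_n\sim h(n)$. If $\Delta/h_n\to a\in\mathbb R$, then
\begin{equation}\label{ratio}
v_{n+\Delta}=M_n\big(e^{-a}\varphi_n+o(1)\big),\qquad Q(n+\Delta)/Q(n)\to e^{-a}.
\end{equation}
\end{lemma}
\begin{proof}
Let $D_n=\|v_n/M_n-\varphi_n\|$. The main task is to show that $D_n\to0$.

\emph{Step 1: $\liminf D_n=0$.} Choose $A$ with $Ab(A)\sim n$, and a non-zero $g\in C_0$ with $0\le g\le1$ and compact support in $(0,1)$. By Lemmas \ref{linv} and \ref{lPF}, $P_A^{b(A)}g_A\ge\epsilon g_A$ for some $\epsilon>0$ and all large $n$. Let $j=\lceil n/b(A)\rceil$. Lemma \ref{llin} with $B=2A$ and $A'=\infty$ gives
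\[
v_n\ge\Psi^{jb(A)}(e^{-2A}g_A)\ge\tfrac12e^{-2A}\epsilon^jg_A.
\]
So $L_n=O(A)$ and $L_nb_n=O(n)$.

Consider a sequence with $n_{j+1}=n_j+b_{n_j}$. It satisfies $n_j\le n_0+jb_{n_j}$, so $L_{n_j}=O(j)$. Hence $L_{n+b_n}-L_n$ is bounded along some sequence of $n$. Along it, apply Lemma \ref{lcpt} with $w=v_n$, $\mu=M_n$, $L=L_n$. The limit has $f_1\ne0$, so \eqref{PF} gives $f_t/\|f_t\|\to\phi$ as $t\to\infty$. As $f_t\ne0$, we have $L_{n+tb_n}\sim L_n$, and therefore
\[
D_{n+tb_n}\to\big\|f_t/\|f_t\|-\phi\big\|.
\]
This proves Step 1.

\emph{Step 2: $D_n\to0$.} Apply Lemma \ref{lcpt} in the same way along any sequence with $D_n\le\epsilon$. By \eqref{lin} and \eqref{conv}, $f_1=e^{-\lambda}\phi+g$ with $\|g\|\le\epsilon$. Then \eqref{PF} gives
\[
e^{\lambda t}f_t=\big(1+e^\lambda\ell(g)\big)\phi+O(\epsilon e^{-\lambda't}),\quad t\ge1.
\]
So there is an integer $t_0$ such that $\|f_t/\|f_t\|-\phi\|\le\epsilon/2$ for all $t\ge t_0$ and all small $\epsilon$. Fix such an $\epsilon$. Since the sequence was arbitrary, for all large $n$ the bound $D_n\le\epsilon$ implies
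\[
D_{n'}\le\epsilon\ \text{ and }\ b_{n'}\le2b_n\qquad\text{for }n+t_0b_n\le n'\le n+3t_0b_n.
\]
Start from a large $n$ given by Step 1, and iterate $n\mapsto n+t_0b_n$. The resulting intervals cover a half-line, so $\limsup D_n\le\epsilon$.

\emph{Step 3.} Now \eqref{lin} and \eqref{conv} give the first relation in \eqref{ratio} for $a>0$. In particular $L_{n+b_n}-L_n\to\lambda$. Thus $L_{n_j}\sim\lambda j$ and $n_j\sim jb(\lambda j)/(1+\beta)$, and by monotonicity $L_nb_n\sim(1+\beta)\lambda n$. By \cite[Thm 1.5.12]{BGT}, $L_n$ and $h_n$ vary regularly with indices $1/(1+\beta)$ and $\beta/(1+\beta)$. Hence $h_{n+\Delta}\sim h_n$, and the first relation extends to $a<0$. It extends to $a=0$ by monotonicity.

Finally let $m=b_n$ and $n'=n-m$. The second part of \eqref{lin} gives
\[
Q(n+\Delta)=e^{x_0}\Psi^mv_{n'+\Delta}(x_0)=e^{x_0}M_{n'}\big(e^{-a}P_{L_{n'}}^m\varphi_{n'}(x_0)+o(\pi_m(x_0))\big).
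\]
By Lemma \ref{lfix}, $P_{L_{n'}}^m\varphi_{n'}(x_0)$ is of exact order $\pi_m(x_0)$. This proves the second relation in \eqref{ratio}, and also $q(n)=L_n+O(\ln L_n)$.
\end{proof}

Relation \eqref{lin} covers about $b_n$ generations. The genealogy requires about $L_n$ such blocks, over which the errors in \eqref{lin} could accumulate. We avoid this by following only the sign of the difference of two solutions. The device is an invariant cone, as in the theory of exponential separation \cite{PT}.

Let $T\to\infty$ and let $f:\St\to[0,1]$ depend on $T$. We write $f\lesssim su_T$ if $e^{-x}f(x)\le sv_T(x)+o(M_T)$ uniformly in $x$. We define $\gtrsim$ likewise, and write $\approx$ when both hold.

\begin{lemma}\label{lcomp}
Fix $\theta>0$, and let $k=k(T)\ge b_T$ be arbitrary.

{\rm(a)} If $f\lesssim u_T$, then $\Phi^kf\lesssim u_{T+k}$, and $\Phi^kf(x_0)\le Q(T+k-\theta h_T)$ for large $T$.

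{\rm(b)} If $f\gtrsim u_T$, then $\Phi^kf\gtrsim u_{T+k}$, and $\Phi^kf(x_0)\ge Q(T+k+\theta h_T)$ for large $T$.
\end{lemma}
\begin{proof}
Put $w(x)=e^{-x}f(x)$ and $\Delta=\lfloor\theta h_T\rfloor$. Let $(w^+,w^-)$ be $(v_{T-\Delta},w)$ in case (a), and $(\min(w,v_T),v_{T+\Delta})$ in case (b). For $n\ge T$ put
\[
d_n=\Psi^{n-T}w^+-\Psi^{n-T}w^-.
\]

We choose constants in the following order. Take $\delta>0$ with $\omega_1(\delta)\le e^{-\lambda}/8$, and put $\kappa=\min(\delta\lambda/4,1/2)$. Since $K_11\in C_0$ and $\phi>0$ on $(0,1)$, there is $C_1$ with $K_11\le C_1\phi+e^{-\lambda}/8$. Take any $\epsilon\in(0,1)$ with $C_1\epsilon\le e^{-\lambda}(1-e^{-\kappa})$. Define
\[
n_0=T,\qquad n_{j+1}=n_j+b_{n_j},\qquad c_j=(1-e^{-\theta})e^{-\kappa j}M_{n_j}.
\]
We claim that for large $T$ and all $j\ge0$,
\begin{equation}\label{cone}
d_{n_j}\ge c_j(\varphi_{n_j}-\epsilon)\quad\text{on }\St.
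\end{equation}

For $j=0$ this follows from \eqref{ratio}. Assume it for some $j$, and write
\[
L=L_{n_j},\qquad A=L-\sqrt L,\qquad A'=(1+\delta)L.
\]
All error terms below are uniform in $j$ as $T\to\infty$. We have $\Psi^{n_j-T}w^+\le v_{n_j-\Delta}$, whose norm is $O(e^{-L})$ because $\Delta\le\theta h_{n_j}$. By \eqref{cone}, the norm of $\Psi^{n_j-T}w^-$ is also $O(e^{-L})$. By \eqref{ratio}, $L\ge\lambda j/2$, so $c_j\ge(1-e^{-\theta})e^{-(1+\delta/2)L}$. Since the kernel in Lemma \ref{llin} is positive, for $m\le3b_{n_j}$ we obtain
\begin{equation}\label{step}
d_{n_j+m}\ge c_j\big(P_A^m\phi_L-\epsilon P_{A'}^m1-O(me^{-\sqrt L})\big).
\end{equation}
Take $m=b_{n_j}$. By \eqref{conv} and \eqref{om},
\[
P_A^m\phi_L=e^{-\lambda}\phi_L+o(1),\qquad P_{A'}^m1\le C_1\phi_L+e^{-\lambda}/4+o(1).
\]
Therefore $d_{n_{j+1}}\ge c_je^{-\lambda-\kappa}(\phi_L-\epsilon/2-o(1))$. As $c_{j+1}/c_j=e^{-\lambda-\kappa}+o(1)$ and $\varphi_{n_{j+1}}=\phi_L+o(1)$, this proves \eqref{cone} for $j+1$.

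Now let $n=T+k$, and choose $j$ with $n_{j+1}\le n<n_{j+2}$. Then $m=n-n_j$ lies in $[b_{n_j},3b_{n_j}]$. By Lemma \ref{lfix} and a subsequence argument, $P_A^m\phi_L(x_0)\ge\epsilon_1\pi_m(x_0)$ on this range, with $\epsilon_1>0$ independent of $\epsilon$. Also $P_{A'}^m1(x_0)\le\pi_m(x_0)$ and $me^{-\sqrt L}=o(\pi_m(x_0))$. So for $\epsilon<\epsilon_1$, relation \eqref{step} gives $d_n(x_0)\ge0$. This yields both inequalities at $x_0$.

Relation \eqref{step} also gives $d_n\ge-2\epsilon c_j\ge-3\epsilon e^{3\lambda}M_n$ on $\St$. Since $\Delta\le\theta h_n$, we have $\|v_{n\pm\Delta}-v_n\|\le(e^\theta-1+o(1))M_n$. As $\epsilon$ and $\theta$ can be arbitrarily small, the two remaining assertions follow.
\end{proof}

If $f\approx e^{-a}u_T$, then $f\approx u_{T+ah_T}$ by \eqref{ratio}. So for $k\ge2b_T$, $\theta>0$ and large $T$, Lemma \ref{lcomp} gives
\begin{equation}\label{lag}
Q\big(T+k+(a+\theta)h_T\big)\le\Phi^kf(x_0)\le Q\big(T+k+(a-\theta)h_T\big).
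\end{equation}
If moreover $h_T/h_{T+k}\to\gamma$, the lag $ah_T$ is asymptotically $a\gamma h_{T+k}$. Using Lemma \ref{lcomp} and \eqref{ratio} again, we find that for $s>0$
\begin{equation}\label{power}
f\approx su_T\quad\text{implies}\quad \Phi^kf\approx s^\gamma u_{T+k}\ \text{ and }\ \frac{\Phi^kf(x_0)}{Q(T+k)}\to s^\gamma .
\end{equation}

The last lemma of this section is used only for Theorem \ref{th3}. It treats a small constant initial function.

\begin{lemma}\label{lseed}
Every sequence $L\to\infty$ has a subsequence along which there are integers $T$ and $k_0=o(T)$ such that $L_T\sim L$ and
\[
\Phi^{k_0}(se^{-L})\approx su_T\quad\text{for every }s>0.
\]
\end{lemma}
\begin{proof}
The pair $(\xi^*,\eta^*)=(-\xi,\eta-\xi)$ satisfies $\eta^*\ge\max(\xi^*,0)$ and \eqref{A}. It also satisfies \eqref{B}, since the homogeneous limit measure in the proof of Lemma \ref{linv} does not charge the line $\eta-\xi=1$. So \eqref{pers} and Lemmas \ref{linv}--\ref{lfix} apply to the corresponding $P_A^*$ and $\pi_m^*$. Integrate over $\St$ with respect to Lebesgue measure, or $d$ times counting measure in the lattice case. The substitution $y=x+\xi$ gives $\int f\,P_Ag=\int g\,P_A^*f$, and hence
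\[
\int P_A^mv_0=\int e^{-y}(P_A^*)^m1(y)\,dy.
\]
Let $m/b(L)\to t>0$, $A=L-\sqrt L$, $A'=L+\sqrt L$ and $\pi=\pi^*_{b(L)}(0)$. By \eqref{pers}, Lemma \ref{lfix}, dominated convergence and Fatou's lemma,
\begin{equation}\label{L1}
\int P_\infty^mv_0=O(\pi),\qquad \int(P_{A'}^m-P_A^m)v_0=o(\pi),\qquad \liminf\frac1\pi\int P_A^mv_0>0.
\end{equation}

Put $w_m^s=\Psi^m(se^{-L}v_0)$ and $\mu=e^{-L}\pi/L$. Then $\int w^s_{b(L)}=O(L\mu)$. Since $e^xw^s_m(x)$ is non-decreasing, the supremum of $w_m^s$ over a cell $[jd,jd+d)$ is at most a constant times its integral over the next cell. So \eqref{llt} and $\Psi\le P_\infty$ give $\|w^s_{2b(L)}\|=O(\mu)$.

Apply Lemma \ref{lcpt} to $w^s_{2b(L)}$, along one subsequence for all rational $s$, and call the limits $f_t^s$. By Lemma \ref{llin} and \eqref{L1},
\[
\int_0^{2L}\big|w_m^s-se^{-L}P_A^mv_0\big|=o(L\mu).
\]
Hence $f_t^s=sf_t^1$, and $f_t^1\ne0$ by the last part of \eqref{L1}. By \eqref{PF}, $e^{\lambda t}f^1_t\to C_2\phi$ with $C_2>0$.

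Let $t=t(L)=o(L)$ tend to infinity so slowly that, with $k_0=\lfloor(2+t)b(L)\rfloor$,
\[
w^s_{k_0}=C_2\mu e^{-\lambda t}\big(s\phi_L+o(1)\big)
\]
for all rational $s$. By monotonicity this holds for all $s>0$. Let $T$ be the first index with $M_T\le C_2\mu e^{-\lambda t}$. By Lemma \ref{lprof}, $M_T\sim C_2\mu e^{-\lambda t}$. Thus $L_T\sim L$, and $T$ is of order $Lb(L)$, so $k_0=o(T)$.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{s4}

\begin{proof}[Proof of Theorem \ref{th1}]
Relations \eqref{q} and \eqref{V} follow from Lemma \ref{lprof}. For $y>0$ put $T_y=\lfloor y^{1+\beta}h(n)\rfloor$. Then $L_{T_y}\sim yc(n)$ and $Q(n+T_y)\sim e^{-y^{1+\beta}}Q(n)$.

Fix $y>0$ and $z\in[0,y]$. Mark the particles of generation $n$ independently, using
\[
f(x)=e^{-(y-z)c(n)}\mathbf 1_{\{x\ge zc(n)\}}.
\]
Let $E$ be the event that some particle is marked, and let $E'=\{\zeta>n+T_y\}$. We claim that
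\begin{equation}\label{same}
\Prob(E\,\triangle\,E')=o(Q(n)).
\end{equation}

We have $\Prob(E\cup E')=\Phi^n\tilde f(x_0)$ with $\tilde f=1-(1-f)(1-u_{T_y})$. For $0<y'<y$,
\[
e^{-x}\tilde f(x)\le e^{-yc(n)}+M_{T_y}=o(M_{T_{y'}}),
\]
so $\tilde f\lesssim u_{T_{y'}}$. Apply Lemma \ref{lcomp}(a), note that $h_{T_{y'}}=o(h(n))$, and let $y'\uparrow y$. This gives
\[
\limsup\Prob(E\cup E')/Q(n)\le e^{-y^{1+\beta}}.
\]

Next take $y'>y$, and put $T=T_{y'}$, $L=L_T$. Let $g\in C_0$ be non-negative and non-zero, with compact support in $(z/y',\,1-(y-z)/y')$. On the support of $g_L$, the ratio $e^{-x}f(x)/M_T$ tends to infinity uniformly. So for every constant $C$ we eventually have $e^{-x}f(x)\ge CM_Tg_L(x)$ on $\St$. By monotonicity and \eqref{lin},
\[
e^{-x}\Phi^{b_T}f(x)\ge M_T\big(CK_1g(x/L)-o(1)\big).
\]
As $K_1g>0$ on $(0,1)$ and $C$ is arbitrary, $\Phi^{b_T}f\gtrsim u_T$. Apply Lemma \ref{lcomp}(b) with $k=n-b_T$, and let $y'\downarrow y$. This gives
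\[
\liminf\Prob(E)/Q(n)\ge e^{-y^{1+\beta}}.
\]
Thus $E$, $E'$ and $E\cup E'$ all have probability asymptotic to $e^{-y^{1+\beta}}Q(n)$, which proves \eqref{same}.

Now condition on $Z(n)>0$, so that $E'=\{V_n>y\}$. For $z=y$ we have $E=\{R(n)\ge yc(n)\}$. Using \eqref{same} on a fine finite grid of values of $y$, we get the first part of \eqref{shape}. For $z<y$, take the conditional expectation over the marks in \eqref{same}. This shows that
\[
1-\big(1-e^{-(y-z)c(n)}\big)^{N(n,zc(n))}-\mathbf 1_{\{V_n>y\}}\to0
\]
in probability. So with probability tending to one, $N(n,zc(n))e^{-(y-z)c(n)}$ is at least $1/2$ if $V_n>y$, and at most $1$ otherwise. A grid of values $y>z$ gives the second part of \eqref{shape}. The case $z=0$ gives \eqref{yag}.
\end{proof}

For the genealogy we build trees one level at a time. Suppose that each particle of some generation carries a label, determined by its progeny and by marks on that progeny. The label is either empty or belongs to a countable set $\mathcal T$. We say that the labels have \emph{age} $T$ and \emph{law} $\mu$, a probability on $\mathcal T$, if for every $F:\mathcal T\to[0,1]$
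\[
\Ex_x[F(\text{label});\ \text{label non-empty}]\approx\mu(F)\,u_T(x).
\]
Here $x$ is the position of the particle. Let $\mu^{(j)}$ be the law of the multiset formed by $j$ independent draws from $\mu$.

\begin{lemma}\label{llab}
Let the labels have age $T$ and law $\mu$, and let $T/(T+k)\to r\in(0,1)$. Label each particle living $k$ generations earlier by the multiset of the non-empty labels of its descendants. The new labels have age $T+k$ and law
\[
\mu'=\sum_{j\ge1}p_\gamma(j)\mu^{(j)},\qquad \gamma=r^{\beta/(1+\beta)}.
\]
Moreover, the new label of a particle at $x_0$, conditioned to be non-empty, converges in law to $\mu'$.
\end{lemma}
\begin{proof}
Let $G:\mathcal T\to[0,1)$ have finite support. Write $\prod G$ for the product of $G$ over the new label, and put
\[
f(x)=\Ex_x[1-G(\text{old label});\ \text{old label non-empty}].
\]
Then $f\approx(1-\mu(G))u_T$, and the branching property gives $\Ex_x[1-\prod G]=\Phi^kf(x)$. For $G=0$ this is the probability that the new label is non-empty. Since $h_T/h_{T+k}\to\gamma$, relation \eqref{power} gives
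\[
\Ex_x\Big[\prod G\ \Big|\ \text{new label non-empty}\Big]\to1-(1-\mu(G))^\gamma=\sum_{j\ge1}p_\gamma(j)\mu(G)^j.
\]
This holds for $x=x_0$, and uniformly for $x/L_{T+k}\in[\delta,1-\delta]$.

Both sides are power series in the values of $G$ with non-negative coefficients. So the coefficients converge, and the conditional law converges to $\mu'$ in total variation. For $x/L_{T+k}\notin[\delta,1-\delta]$, both $u_{T+k}(x)$ and the probability of a non-empty label are at most $e^xM_{T+k}(\varphi_{T+k}(x)+o(1))$. There $\varphi_{T+k}(x)$ is small for small $\delta$. Hence the new labels have age $T+k$ and law $\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Give a particle of generation $t_ln$ a fixed label if it has descendants in generation $n$, and the empty label otherwise. These labels have age $n-\lfloor t_ln\rfloor$. Apply Lemma \ref{llab} successively to the generations $t_{l-1}n,\dots,t_1n$ and $t_0n=0$. The label of the root is then the observed reduced tree, and it is non-empty exactly when $Z(n)>0$. In its conditional limit the vertices reproduce independently, and a vertex at level $i-1$ has offspring law $p_\gamma$ with
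\[
\gamma=\Big(\frac{1-t_i}{1-t_{i-1}}\Big)^{\beta/(1+\beta)}.
\]
This is the observed family tree of $\mathcal Z_\beta$.

The process $Z(\cdot,n)$ is non-decreasing and starts from one, and $\mathcal Z_\beta$ has no fixed discontinuities. So convergence of finite dimensional distributions implies $M_1$ convergence \cite[Sect.\ 12.5]{Wh}. Finally, $\{\tau(n)\le m\}=\{Z(n-m,n)=1\}$ and $p_\gamma(1)=\gamma$, which gives the limit law of $\tau(n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
As in \cite{Jo,La}, we obtain the uniform sample by mixing Bernoulli samples. Attach independent standard exponential variables to the particles of generation $n$. Denote them in decreasing order by $Y_1>Y_2>\dots$, continued by zeros. By Theorem \ref{th1}, conditionally on survival, $Y_i/c(n)-V_n\to0$ in probability for each $i$.

Fix $0<r_1<\dots<r_l$. For $y>0$, mark the particles whose variable exceeds $y$. Let $\mathfrak F_y$ be the forest formed by the marked particles (level $0$) and their ancestors in the generations $n-r_ih(n)$ (level $i$). We view it as a multiset of trees rooted at level $l$.

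\emph{Step 1: a fixed marking probability.} Let $y/c(n)\to z>0$, and pass to a subsequence given by Lemma \ref{lseed} with $L=y$. Then $T\sim z^{1+\beta}h(n)$ and $k_0=o(h(n))$. Label a particle of generation $n-k_0$ by its number $\nu$ of marked descendants, with zero as the empty label. Lemma \ref{lseed} with $s=1$ and $s=1/2$ gives
\[
\Prob_x(\nu\ge1)\approx u_T(x),\qquad \tfrac12\Prob_x(\nu\ge2)\le2\Ex_x[1-2^{-\nu}]-\Prob_x(\nu\ge1)=e^x\,o(M_T).
\]
So these labels have age $T$, and their law is the unit mass at $1$. Put
\[
\gamma_0=1,\qquad \gamma_i=\big(1+r_iz^{-1-\beta}\big)^{-\beta/(1+\beta)},\qquad \alpha_i=\gamma_i/\gamma_{i-1}.
\]
Apply Lemma \ref{llab} $l$ times, and forget the level $n-k_0$. The trees rooted at level $l$ are then labels of age $T'=T-k_0+r_lh(n)$, and $h_T/h_{T'}\to\gamma_l$. Under their law $\mu_z$, a vertex at level $i$ has offspring law $p_{\alpha_i}$, independently of the others.

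Let $G$ be a finitely supported function on trees with values in $[0,1)$, and put
\[
a(z)=-\gamma_l^{-1}\ln(1-\mu_z(G))=\gamma_l^{-1}\sum_{j\ge1}\frac{\mu_z(G)^j}j.
\]
This is continuous in $z$. Write $\prod G$ for the product over the trees of $\mathfrak F_y$. By \eqref{lag} at age $T'$, for $\theta>0$ and large $n$ the quantity $\Ex[1-\prod G]$ lies between the two values
\[
Q\big(n-k_0+T+(a(z)\pm\theta)h_T\big).
\]
For real $a'$ we have $\Prob(Y_1>y+a')=\Phi^n(e^{-a'}e^{-y})(x_0)$. By Lemma \ref{lseed} and \eqref{lag}, this obeys the same bounds with $a'$ in place of $a(z)$. Therefore, for every $\theta>0$ and large $n$,
\begin{equation}\label{sand}
\Prob(Y_1>y+a+\theta)\le\Ex\Big[1-\prod G\Big]\le\Prob(Y_1>y+a-\theta),\qquad a=a(y/c(n)).
\end{equation}
This statement no longer involves $T$ or $k_0$. By the subsequence principle, it holds for all large $n$ simultaneously for $y/c(n)\in[z_1,z_2]$, where $0<z_1<z_2<\infty$ are fixed.

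\emph{Step 2: integration over $y$.} We have
\[
\Ex\Big[\prod G;\ \mathfrak F_y\ne\emptyset\Big]=\Prob(Y_1>y)-\Ex\Big[1-\prod G\Big].
\]
By \eqref{sand}, this lies between $\Prob(y<Y_1\le y+(a-\theta)^+)$ and $\Prob(y<Y_1\le y+a+\theta)$. Integrate over $y$ by Fubini's theorem. Using the conditional convergence of $Y_1/c(n)$ to $V$, and letting $\theta\to0$, we obtain
\[
\frac1{Q(n)}\int_{z_1c(n)}^{z_2c(n)}\Ex\Big[\prod G;\ \mathfrak F_y\ne\emptyset\Big]dy\to\Ex[a(V);\ z_1<V<z_2].
\]
Again both sides are power series in $G$ with non-negative coefficients. Put $m_z=\gamma_l^{-1}\sum_{j\ge1}j^{-1}\mu_z^{(j)}$. Then for every non-empty forest $\mathfrak f$,
\begin{equation}\label{forest}
\frac1{Q(n)}\int_{z_1c(n)}^{z_2c(n)}\Prob(\mathfrak F_y=\mathfrak f)\,dy\to\Ex[m_V(\mathfrak f);\ z_1<V<z_2].
\end{equation}

\emph{Step 3: the uniform sample.} Let $\mathfrak f$ have $k$ leaves. Condition on the branching process, with $Z(n)=N\ge k$. Exactly $k$ particles are marked with probability $\binom Nke^{-ky}(1-e^{-y})^{N-k}$, and in that case they form a uniform sample. This probability is $1/k$ times the density of $Y_k$ at $y$. So $k$ times the left side of \eqref{forest} equals
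\[
\Prob\big(\text{the sample has forest }\mathfrak f,\ z_1<Y_k/c(n)<z_2\ \big|\ Z(n)>0\big).
\]
In the limit we may replace $Y_k/c(n)$ by $V_n$. Thus, given $V=z$, the limiting forest of the sample has law $km_z$ restricted to forests with $k$ leaves. Its leaves are numbered uniformly at random.

It remains to identify this law. Fix nested partitions of $\{1,\dots,k\}$ with $j_0=k,j_1,\dots,j_l$ blocks. For a block $B$ at level $i\ge1$, let $d_B$ be the number of its sub-blocks at level $i-1$. There are $j_l!\prod_Bd_B!$ ordered forests with numbered leaves that produce these partitions, and each numbering has probability $1/k!$. So the partitions have probability
\begin{multline*}
\frac k{\gamma_l\,j_l}\cdot\frac{j_l!}{k!}\prod_{i=1}^l\ \prod_{B\text{ at level }i}d_B!\,p_{\alpha_i}(d_B)\\
=\prod_{i=1}^l\bigg[\frac{(j_i-1)!}{\alpha_i\,(j_{i-1}-1)!}\prod_{B\text{ at level }i}d_B!\,p_{\alpha_i}(d_B)\bigg].
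\end{multline*}
By \eqref{BS}, this is the law of $\Pi$ at the times $-\ln\gamma_i=\frac\beta{1+\beta}\ln(1+r_iz^{-1-\beta})$. Since $z_1$ and $z_2$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
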